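# Boundary one-point functions and reality of the spectrum in the scaling Lee-Yang model on a strip

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the scaling Lee-Yang model on a strip with a field on each boundary, within its thermodynamic Bethe ansatz description. The expectation value of the boundary field, in any state and at any width, is reduced to the width-derivative of the Y-function at a single rapidity. We then establish the phase diagram conjectured by Dorey, Pillin, Tateo and Watts, for all boundary fields above the critical value. If $b_l+b_r\le0$, the whole spectrum is real at every width. If $b_l+b_r>0$, the vacuum energy turns complex at a finite width, where the one-point function diverges. Reality comes from a hidden XXZ chain, whose metric degenerates exactly on the conjectured phase boundary.

## 1 Introduction

This paper extends the exact treatment of the finite strip given by Dorey, Pillin, Tateo and Watts in [10]. They found the expectation value of the boundary field by differentiating the thermodynamic Bethe ansatz (TBA) equations. Their explicit prescription needs an auxiliary integral equation, and was written for a ground state without active singularities.

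They also saw numerically that, with two perturbed boundaries, this expectation value can diverge at a finite width. A spectral identity and truncated conformal space data led them to a conjecture in terms of the boundary parameters $b_l,b_r$: the vacuum is unstable for some widths if $b_l+b_r>0$, and the entire spectrum is always real if $b_l+b_r<0$.

Several parts of [10] have since been taken further. The correction to the boundary state was derived in [3]. Form-factor expansions for bulk fields were developed for the strip [14] and for boundary quenches [2]. Boundary matrix elements in finite volume are known up to exponentially small terms [15], and there are recent exact results for open spin chains [4]. To our knowledge the conjecture has remained open.

Section 2 reviews the model and states the one physical input, which is that the TBA describes the levels. In section 3 we show that every level satisfies
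$$
\frac{\partial E}{\partial b_l}=\frac{\pi}{12}\,\frac{\partial}{\partial R}\log Y\Big|_{\theta=i\pi b_l/6},
$$
where $R$ is the width and $Y$ is the Y-function of that level. This gives the one-point function with no auxiliary equation, whatever the active singularities.

Section 4 proves the reality half of the conjecture, and also covers arbitrarily large positive boundary fields. The closest earlier result is that of Morin-Duchesne, Rasmussen, Ruelle and Saint-Aubin [18]. They proved reality for the homogeneous Temperley-Lieb Hamiltonian by relating it to a hermitian chain with one site fewer. We borrow that idea, and the method of Mukhin, Tarasov and Varchenko [19] of deducing reality from a positive form on a spin chain. The bulk mass, the two boundary fields and the passage to the continuum are new.

Section 5 proves the instability half, with an explicit lower bound on the critical width. Section 6 gives our conclusions.

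## 2 The Lee-Yang model on a strip

### 2.1 The TBA equations

The model has one particle, of mass $M$, with
$$
S(\theta)=\frac{\sinh\theta+i\sqrt3/2}{\sinh\theta-i\sqrt3/2}.
$$
Its integrable boundary conditions are $\mathbb 1$ and $\Phi(h)$, where $h$ couples to the boundary field $\phi$. The latter is parametrised by [10, 11]
$$
h=-|h_{\rm crit}|\sin\frac{\pi(b+1/2)}5=|h_{\rm crit}|\cos\frac{\pi(b+3)}5,\qquad h_{\rm crit}=\hat h_{\rm crit}M^{6/5}.
$$
We always take $h>-|h_{\rm crit}|$. Thus either $-3\le b<2$ or $b+3$ is imaginary.

Put $r=MR$ and $\nu=2r\cosh\theta$. We write $\theta=i\pi y/6$ and use $y$ as the argument of $Y$ and related functions. "The axis" means real $\theta$, and $\Sigma$ is the strip $|{\rm Re}\,y|\le2$. Integrals and convolutions are along the axis, with measure $d\theta$. Define
$$
D_a=\frac{S(\theta-i\pi a/6)}{S(\theta+i\pi a/6)},\qquad s=\frac{3}{4\pi\cosh(3\theta/2)},\qquad k=\frac{\sqrt3}{2\pi}\,\frac{\cosh\theta}{\sinh^2\theta+3/4}.
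$$
Then $\int s=\frac12$, $s*\cosh=\cosh$ and $k=s+s*k$. The function $D_a$ has zeros at $y=\pm(2-a),\pm(4-a)$ and poles at $y=\pm(2+a),\pm(4+a)$, modulo 12. It obeys $D_a(y+2)D_a(y-2)=D_a(y)$.

In this notation the TBA equations of [10, 11, 16] for $(\Phi(h_l),\Phi(h_r))$ boundary conditions are
$$
\log Y=\nu+\log\frac{D_2D_{b_l}D_{b_r}}{D_1}+\sum_p\log\frac{S(\theta-\theta_p)}{S(\theta-\bar\theta_p)}+k*\log(1+1/Y),\tag{2.1}
$$
with $Y=-1$ at the finitely many active singularities $\theta_p,\bar\theta_p$. For a $\mathbb 1$ boundary the corresponding $D_b$ is dropped.

Since $k\sim\frac{\sqrt3}{\pi}e^{-|\theta|}$, the energy formula of [10], including its bulk and boundary terms, is equivalent to
$$
\log Y=re^{\theta}-4\sqrt3\,\frac EM\,e^{-\theta}+o(e^{-\theta}),\qquad {\rm Re}\,\theta\to+\infty\ \text{ in }\Sigma.\tag{2.2}
$$

### 2.2 The functional relations

The function $Y$ is even and satisfies
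$$
Y(y+2)Y(y-2)=1+Y(y),\tag{2.3}
$$
which makes it 10-periodic. It inherits fixed zeros and poles from the $D$'s in (2.1). The conditions at the active singularities stop its other zeros from generating poles through (2.3).

To record this, set $[y]=\sin(\pi y/10)$ and $y_j=b_j+3$, and write
$$
Y(y)=\frac{T(y)\,W(y+5)}{W(y+1)W(y-1)},\qquad W(y)=[2y]\prod_{j=l,r}[y+y_j][y-y_j].\tag{2.4}
$$
Then (2.3) becomes
$$
T(y+2)T(y-2)=W(y+1)W(y-1)+T(y)W(y+5).\tag{2.5}
$$
Relations of this type also hold for the double-row transfer matrices of the RSOS lattice model [1, 6].

By a *solution* we mean a function (2.4), with $T$ odd, entire and 10-periodic, that obeys (2.3) and (2.2) for some complex $E$. Since $T(0)=T(5)=0$, putting $y=2,3$ in (2.5) gives
$$
T(2)=W(1),\qquad T(3)=W(4),\tag{2.6}
$$
provided $W(2)W(3)\ne0$.

We call a solution *regular* if it avoids the following coincidences:

- none of $b_l$, $b_r$, $b_l\pm b_r$ is an integer;
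- $T/[2y]$ has no zero in $\mathcal X=\mathbb Z\cup(\pm b_l+2\mathbb Z)\cup(\pm b_r+2\mathbb Z)$;
- the zeros of $T$ in $\Sigma$ are simple, and $Y\ne-1$ on the axis.

It is *isolated* if no other solution with the same parameters has $Ye^{-\nu}$ uniformly close to it on the axis.

Our physical input is the following form of the statement that the TBA describes the levels and determines them locally.

> **(H)** Each level is continuous in $(r,h_l,h_r)$. On a dense set of these parameters it is the energy of an isolated regular solution.

As in [10], the TBA description is taken as given and is not derived from the perturbed conformal Hamiltonian. The proofs below concern the solutions themselves, and (H) translates them into statements about levels.

### 2.3 Two tools

The first is the standard inversion used in [5]. If $g$ is bounded and holomorphic in $\Sigma$, and $g(y+2)+g(y-2)=\ell(y)$ on the axis, then $g=s*\ell$. Conversely, if $\ell$ is bounded on the axis and holomorphic near it, then $s*\ell$ continues to a neighbourhood of $\Sigma$ and obeys this relation. Zeros at $\pm z$ inside $\Sigma$ are carried by
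$$
B_z(y)=\frac{\cos(\pi y/4)-\cos(\pi z/4)}{\cos(\pi y/4)+\cos(\pi z/4)},\qquad B_z(y+2)B_z(y-2)=1.
$$

The second is an elementary solution of (2.5) with a single boundary parameter $b$. Let $x=\cos(\pi y/5)$, $x_0=\cos(\pi(b+3)/5)$ and $\gamma=(1+\sqrt5)/2$. After a common rescaling of $W$ and $T$,
$$
W=[2y](x-x_0),\qquad T=-W(y+3)-W(y-3)=[2y]\,(\gamma x-x_0/\gamma).\tag{2.7}
$$
Direct substitution verifies (2.5). The associated Y-function $Y_0$ tends to $\gamma$ at infinity. Since $W(b+3)=0$,
$$
Y_0(b)=-\frac{W(b-3)W(b+5)}{W(b+1)W(b-1)}=-\frac{\sin^2(\pi b/5)}{\sin^2(\pi(b+1)/5)}.\tag{2.8}
$$

## 3 The boundary field in an arbitrary state

### 3.1 A reciprocity relation

Consider a family of regular solutions that depends smoothly on $r$ and $b=b_l$, with (2.2) differentiable in these parameters. Define
$$
\Omega(y)=\partial_r\log Y(y)\;\partial_b\log Y(y+2)-\partial_b\log Y(y)\;\partial_r\log Y(y+2).
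$$
By (2.3), for either derivative,
$$
\partial\log Y(y+2)+\partial\log Y(y-2)=\frac{Y(y)}{1+Y(y)}\,\partial\log Y(y).
$$
Hence $\Omega(y)=\Omega(y-2)$. This is the familiar invariant two-form of a cluster recurrence [13]. Evenness of $Y$ gives $\Omega(-y)=-\Omega(y-2)$, so $\Omega$ is also odd.

To find its poles, first take $y\notin\mathcal X$. Then $Y$ is finite at the five points $y+2\mathbb Z$ modulo 10. If it vanishes at one of them, it equals $-1$ at both neighbours. Since five is odd, $Y$ is nonzero at two consecutive points. By periodicity $\Omega$ is holomorphic at $y$.

On $\mathcal X$ we have $T/[2y]\ne0$. So $\partial_r\log Y$ is holomorphic there, and the poles of $\partial_b\log Y$ come only from the $b$-dependent factors of $W$. These lie in $\pm b+2\mathbb Z$.

Near $y=b$, the function $\partial_b\log Y(y)$ is holomorphic, while $Y(y+2)$ contains the factor $1/[y-b]$. Thus $\Omega$ has a simple pole with residue $\partial_r\log Y(b)$. By oddness it has the same residue at $-b$.

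Finally, take ${\rm Im}\,y\to-\infty$ with $-2\le{\rm Re}\,y\le0$. Then (2.2) gives
$$
\Omega\to-4\sqrt3\,\frac{\partial_bE}{M}\left(e^{-i\pi/3}-e^{i\pi/3}\right)=\frac{12i}{M}\,\partial_bE.
$$
The limit at $+i\infty$ has the opposite sign. Integration around one period yields $48i\,\partial_bE/M=4\pi i\,\partial_r\log Y(b)$, that is,
$$
\frac{\partial E}{\partial b_l}=\frac{\pi M}{12}\,\partial_r\log Y(b_l).\tag{3.1}
$$

The expectation value of $\phi_l$ in any eigenstate is $\partial E/\partial h_l$ [10]. We therefore obtain
$$
\boxed{\ \langle M^{1/5}\phi_l\rangle=-\frac{5}{12\,|\hat h_{\rm crit}|}\ \frac{\partial_r\log Y(b_l)}{\cos(\pi(b_l+1/2)/5)}\ }\tag{3.2}
$$
The state enters only through its Y-function. The same proof applies when the right boundary is $\mathbb 1$.

### 3.2 Two checks

These checks are not used later. For the ground state at large $r$ we have $\partial_r\log Y(b)\to2\cos(\pi b/6)$. Then (3.2) becomes the half-line expectation value of [10].

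At small $r$, take the $(\Phi,\mathbb 1)$ ground state and assume the usual expansion in $r^{6/5}$. The leading term of $T$ is (2.7). The next term is $[2y]$ times a quadratic in $x$, and it vanishes at $y=2,3$ by (2.6). It is therefore
$$
2Cr^{6/5}\,[2y]\left(x^2-\cos^2\tfrac{2\pi}5\right),
$$
where $C$ is defined by the kink tail $Y\simeq\gamma+C(re^\theta)^{6/5}$. The dependence on $b$ cancels in (3.2), as it must, leaving
$$
\langle M^{1/5}\phi\rangle\simeq-\frac{C\,r^{1/5}}{2\sin(2\pi/5)\,|\hat h_{\rm crit}|}.
$$

The kink is the spectral determinant of the $ix^3$ oscillator [12], whose sum of inverse eigenvalues is known [17]. This gives
$$
C=\gamma\,\frac{4\sin^2(\pi/5)\,\Gamma(1/5)^2}{5^{6/5}\,\Gamma(3/5)}\left(\frac{5\,\Gamma(2/3)}{2\sqrt\pi\,\Gamma(1/6)}\right)^{6/5}.
$$
With the value of $\hat h_{\rm crit}$ quoted in [10], the result is
$$
\langle M^{1/5}\phi\rangle\simeq-\left(\frac{\Gamma(1/5)\Gamma(6/5)}{\gamma\,\Gamma(3/5)\Gamma(4/5)}\right)^{1/2}\left(\frac r\pi\right)^{1/5}.
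$$
This is exactly the conformal value $C_{\psi\phi}{}^{\psi}\,(r/\pi)^{1/5}$ of [10].

## 4 Reality of the spectrum

We first prove reality for polynomial solutions of (2.5). We then show that the field-theory solutions are limits of these.

In sections 4.1 and 4.2,
$$
W(y)=[2y]\prod_{j=0}^N[y+y_j][y-y_j],\tag{4.1}
$$
and $T$ solves (2.5) with $T/[2y]$ a polynomial of degree at most $N+1$ in $\cos(\pi y/5)$. We take $y_0\in(0,5)$ non-integer, and $y_2,\dots,y_N$ nonzero and imaginary, with repetitions allowed. The parameter $y_1$ is either nonzero and imaginary, or a real non-integer with
$$
0<y_1\le y_0,\qquad y_0+y_1<6.\tag{4.2}
$$
The claim is that *every such $T$ is real for real $y$.*

### 4.1 An auxiliary XXZ chain

Let $\mathsf R(v)$ be the symmetric six-vertex R-matrix with weights $[v+\eta]$, $[v]$, $[\eta]$, and let $\mathsf K(v;\alpha)={\rm diag}([\alpha+v],[\alpha-v])$. Sklyanin's commuting transfer matrices [21] on $N$ spins are
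$$
\mathsf t(v)={\rm tr}_a\,\mathsf K_a(v+\eta;\alpha_+)\,\mathsf R_{aN}(v-y_N)\cdots\mathsf R_{a1}(v-y_1)\,\mathsf K_a(v;\alpha_-)\,\mathsf R_{a1}(v+y_1)\cdots\mathsf R_{aN}(v+y_N).
$$
Set
$$
A(v)=[2v+2\eta][v+\alpha_+][v+\alpha_-]\prod_{j=1}^N[v+\eta+y_j][v+\eta-y_j].
$$

We use the following known properties, which are the diagonal case of [7, sections 3.2 and 4.1]. Each joint eigenvalue $t(v)$ is a polynomial of degree at most $N+1$ in $\cos(\pi(v+\eta/2)/5)$. It satisfies
$$
[2v+\eta]\,t(v)=A(v)\qquad\text{at }v=0,5,\tag{4.3}
$$
and
$$
[\eta+2v][\eta-2v]\,t(v)t(-v)-A(v)A(-v)\quad\text{is divisible by}\quad\prod_{j=1}^N[v+y_j][v-y_j].\tag{4.4}
$$

Now choose
$$
\eta=6,\qquad\alpha_\pm=6\pm y_0,
$$
so that $A(v)=W(v+6)$. The factor $j=0$ of $W$ has thus been shared between the two ends of the chain.

Given $T$, define $t$ by $[2y]\,t(y-3)=-T(y)$. Then (4.3) is (2.6). Equation (2.5) at $y=v+5$ reads
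$$
T(3+v)T(3-v)-A(v)A(-v)=-T(v+5)W(v),
$$
which gives (4.4).

We need to know that this $t$ is an eigenvalue. Such converses are familiar from separation of variables [20]. Our inhomogeneities are not generic, so we give a direct argument.

After (4.3) is imposed, $t$ has $N$ free coefficients, and (4.4) is a system of $N$ quadratic equations for them. A solution at infinity would give a nonzero odd $\tilde T$, of the same degree, that vanishes at $0,5,\pm2,\pm3$. Moreover $\tilde T(3+v)\tilde T(3-v)$ would be divisible by the product in (4.4).

Modulo 10, the points $\pm3\pm y_j$ are non-integer, and they are distinct apart from repetitions among the $\pm y_j$. So $\tilde T$ would have at least $2N+6$ zeros per period, counted with multiplicity. Its degree allows only $2N+4$.

There is therefore no solution at infinity, either for our parameters or for nearby ones. By Bézout's theorem there are at most $2^N$ solutions. Each is isolated, and so persists when the parameters are varied slightly.

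On the other hand, take generic $y_j,\alpha_\pm$ and let $\eta\to0$. Since $\mathsf R(0)$ is $[\eta]$ times the permutation, and the other R-matrices become scalar,
$$
\frac{[2y_j+\eta]}{A(y_j)}\,\mathsf t(y_j)\ \to\ {\rm diag}\left(1,\frac{[\alpha_+-y_j][\alpha_--y_j]}{[\alpha_++y_j][\alpha_-+y_j]}\right)\quad\text{on site }j.
$$
So there are $2^N$ distinct joint eigenvalues for some parameters. By analyticity this holds on a dense set.

On that set, near our parameters, the eigenvalues exhaust the solutions of (4.3) and (4.4). Our $t$ is a limit of such solutions, and hence $\det(\mathsf t(v)-t(v))=0$ for all $v$.

### 4.2 The metric

Let $v$ be real. For imaginary $y_j$ we have $\mathsf R_{aj}(v-y_j)^\dagger=\mathsf R_{aj}(v+y_j)$. Thus
$$
\mathsf t(v)={\rm tr}_a\,\mathsf K_a(v+\eta;\alpha_+)\,UXU^\dagger,\qquad X=\mathsf R_{a1}(v-y_1)\,\mathsf K_a(v;\alpha_-)\,\mathsf R_{a1}(v+y_1),
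$$
where $U$ does not act on site 1. Both K-matrices are real and diagonal. If $y_1$ is imaginary, then $X$ and $\mathsf t(v)$ are hermitian.

If $y_1$ is real, then $X^\dagger=\mathsf R_{a1}(v+y_1)\mathsf K_a(v;\alpha_-)\mathsf R_{a1}(v-y_1)$. The reflection equation says precisely that $X\mathsf G=\mathsf GX^\dagger$, where
$$
\mathsf G=\mathsf K_1(y_1;\alpha_-)={\rm diag}\big([6-y_0+y_1],\ [6-y_0-y_1]\big).\tag{4.5}
$$
It follows that $\mathsf t(v)\mathsf G=\mathsf G\,\mathsf t(v)^\dagger$. By (4.2), $\mathsf G$ is positive, so $\mathsf G^{-1/2}\mathsf t(v)\mathsf G^{1/2}$ is hermitian. In both cases $t(v)$ is real, which proves the claim.

The claim also holds if all the $y_j$ in (4.1) are nonzero and imaginary. Let $\xi(y)=[y+\frac92][y-\frac92]$. Multiply $W$ by $\xi(y+3)\xi(y-3)$ and $T$ by $\xi(y+4)\xi(y-4)$. This preserves (2.5) and adds the parameters $\frac52$ and $\frac32$, which satisfy (4.2).

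For $y_0=b_l+3$ and $y_1=b_r+3$, the second entry of (4.5) is
$$
-\sin\frac{\pi(b_l+b_r)}{10}.
$$
The conjectured phase boundary is thus the line on which the metric stops being positive.

### 4.3 The continuum limit

Let $Y$ be an isolated regular solution, and put $G=Ye^{-\nu}$. As in the light-cone approach [9, 16], we generate the mass by distant inhomogeneities:
$$
W_n=W\cdot\big([y+i\tau][y-i\tau]\big)^n,\qquad e^{\nu_n}=(D_{-3+i\tau})^n,\qquad 2\sqrt3\,n\,e^{-\pi\tau/6}=r.
$$
On the axis,
$$
\nu_n=2n\log\left|\frac{\cosh\theta+\kappa}{\cosh\theta-\kappa}\right|,\qquad\kappa=\cos\frac{\pi(1+i\tau)}6.
$$
So $\nu_n$ is non-negative there and vanishes at infinity. As $n\to\infty$, $\nu_n\to\nu$ locally uniformly in the complex plane. In $\Sigma$, the factor $e^{\nu_n}$ has no zeros and has exactly the extra poles that $W_n$ requires in (2.4). We allow $n=\infty$, with $\nu_\infty=\nu$ and $W_\infty=W$.

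Let $\pm z_1,\dots,\pm z_d$ be the nonzero zeros of $T$ in $\Sigma$, with ${\rm Re}\,z_j\ge0$. They are finite in number by (2.2). Regularity gives $Y(2-z_j)=-1$, and so ${\rm Re}\,z_j<2$. We look for
$$
Y_n=e^{\nu_n}\,G\,\Pi\,e^{g},\qquad\Pi=\prod_jB_{\zeta_j}/B_{z_j},
$$
with $g$ even and bounded and $\zeta$ near $z$, subject to
$$
g=s*\ell,\qquad\ell=\log\frac{e^{-\nu_n}+G\Pi e^g}{e^{-\nu}+G},\qquad 1+Y_n(2-\zeta_j)=0.\tag{4.6}
$$
For $n=\infty$ these are solved by $g=0$, $\zeta=z$.

**Reduction to a compact problem.** Choose a symmetric interval $I$ of the axis whose interior contains the real parts of the rapidities of the $z_j$. Take it so large that $|G-1|$, $|G\Pi-1|$ and $e^{-\nu}$ are below $1/10$ outside $I$. Let $(g|_I,\zeta)$ lie in a small ball about $(0,z)$ in $C_{\rm even}(I)\times\mathbb C^d$, and let $n$ be large. Then $\ell$ is small on $I$, because $Y\ne-1$ there.

Outside $I$, consider bounded $g$ with $|{\rm Im}\,g|\le1$. Then ${\rm Re}(G\Pi e^g)>0$, so $|\partial\ell/\partial g|\le1$ and $|{\rm Im}\,\ell|<2$. Since $\int s=\frac12$, the equation $g=s*\ell$ is a contraction on this set, with constant $\frac12$.

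It determines $g$ outside $I$ as a holomorphic function of $(g|_I,\zeta)$, bounded uniformly in $n$. The result differs from that for $n=\infty$ by at most a constant times $k*|e^{-\nu_n}-e^{-\nu}|$. This tends to zero locally uniformly.

What remains of (4.6) is a fixed-point problem for the map
$$
\Psi_n(g|_I,\zeta)=\big((s*\ell)|_I,\ \zeta_j+1+Y_n(2-\zeta_j)\big).
$$
If ${\rm Re}\,z_j=0$, the point $2-\zeta_j$ is near the edge of $\Sigma$. We then compute $g$ there by iterating $g\mapsto s*\ell$ twice. The first iteration makes the integrand holomorphic near $I$, so that the contour can be shifted in the second.

The maps $\Psi_n$ are holomorphic, and they are compact because $s$ is smooth. They converge uniformly to $\Psi_\infty$ on the ball.

**Fixed points give solutions.** At a fixed point, section 2.3 shows that $Y_n$ obeys (2.3) near the axis. It therefore extends to an even, 10-periodic meromorphic function. Define $T_n$ by (2.4), with $W_n$ in place of $W$. It is holomorphic in $\Sigma$, with simple zeros at $0,\pm\zeta_j$ and no others.

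Equation (2.5) continues $T_n$ up to ${\rm Re}\,y=5$ without poles, provided that $Y_n=-1$ at $2$ and at $2\pm\zeta_j$. These conditions hold:

- at $2-\zeta_j$, by (4.6);
- at $2+\zeta_j$, by (2.3) at $y=\zeta_j$;
- at $2$, since $Y_n(2)^2=1+Y_n(0)=1$ and $Y_n(2)$ is close to $Y(2)=-1$.

So $T_n$ is entire.

For finite $n$, the equation for $g$ tends at large $|\theta|$ to $g=s*\log(1+e^g)$. The contraction estimate gives $g\to\log\gamma$. Hence $Y_n\to\gamma$ in $\Sigma$, and by (2.3) throughout a period. Thus $T_n/[2y]$ is a polynomial of degree $n+2$ in $\cos(\pi y/5)$, as required in (4.1) with $N=n+1$.

For $n=\infty$ we have $\ell-g=O(e^{-3|\theta|/2})$ and $g=k*(\ell-g)$. So $Y_\infty$ has an expansion (2.2) and is a solution. Since $Y$ is isolated, $(0,z)$ is an isolated fixed point of $\Psi_\infty$.

**Conclusion.** An isolated fixed point of a compact holomorphic map on a complex Banach space has positive Leray-Schauder index [8]. Hence $\Psi_n$ has fixed points tending to $(0,z)$, and the corresponding $Y_n$ tend to $Y$ on $I$.

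Suppose that $b_l+b_r<0$, or that one of $y_l,y_r$ is imaginary. Then section 4.2 applies to $W_n$. Each $Y_n$ is real for real $y$ and, being even, real on the axis. So $Y$ is real on $I$, and by analyticity on the whole axis. By (2.2), $E$ is real. Omitting a factor of $W$ gives the same result when a boundary is $\mathbb 1$.

We have shown that in these cases *every isolated regular solution has real energy.* The continuity in (H) now supplies the remaining parameter values, including the line $b_l+b_r=0$:

> For $h_l,h_r>-|h_{\rm crit}|$, every level is real at every width, unless $b_l$ and $b_r$ are both real with $b_l+b_r>0$. Every level is also real for $(\Phi(h),\mathbb 1)$ and $(\mathbb 1,\mathbb 1)$ boundary conditions.

## 5 The boundary-induced instability

### 5.1 The vacuum equation

Now let $b_l+b_r>0$, and order the parameters so that $-2<b_r\le b_l<2$. The product of the two boundary-particle couplings of [10] is negative in this range. The ground-state equation therefore has one active pair [3, 11], at $\theta=\pm i\pi u/6$, with $u\to0^+$ as $r\to\infty$.

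We first treat $u\in(0,2-b_l)$ as a free parameter. Put
$$
p_a=B_{2-a}=\frac{\cos(\pi y/4)-\sin(\pi a/4)}{\cos(\pi y/4)+\sin(\pi a/4)},\qquad P=\frac{p_2}{p_1}\,p_{b_l}\,p_{b_r}\,p_u.
$$
Section 2.3 gives $\log D_a=\log p_a+k*\log p_a$. So (2.1) is equivalent to
$$
Y=Pe^{w},\qquad w=\nu+g,\qquad g=s*\log\left(e^{-\nu}+Pe^g\right).\tag{5.1}
$$
Other forms of the last equation are $w=s*\log(1+Y)$ and $g=k*\log(P+e^{-w})$.

On the axis $P\ge0$, with a zero only at $\theta=0$, and $P=1+O(e^{-3|\theta|/2})$. The map in (5.1) is therefore an order-preserving contraction on bounded real functions, with constant $\frac12$. It has a unique fixed point. By the implicit function theorem this is analytic in $r>0$, $u$, $b_l$ and $b_r$, and extends to nearby complex values.

From (2.2), the energy is
$$
\mathcal E(r,u)=-\frac{Mr}{4\sqrt3}-\frac M{4\pi}\int\cosh\theta\,\log(P+e^{-w}).\tag{5.2}
$$
At real $y\in(-2,2)$, a convolution of $s$ with an even function is an integral against the positive kernel
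$$
s_y(\theta)=\frac3{4\pi}\,\frac{\cosh(3\theta/2)\cos(\pi y/4)}{\cosh^2(3\theta/2)-\sin^2(\pi y/4)}.
$$

The condition $Y(u)=-1$ becomes $F=1$, where
$$
F(r,u)=\frac{\tan^2\frac{\pi u}8\,\tan\frac{\pi(1-u)}4}{\tan\frac{\pi(1-u)}8\,\tan\frac{\pi(1+u)}8}\ p_{b_l}(u)\,p_{b_r}(u)\,e^{w(u)}.\tag{5.3}
$$
The singularity at $u=1$ is removable, and $F$ is positive and analytic.

### 5.2 Monotonicity and a bound

Write $m=1/(1+Y)$, so that $0<m\le1$ on the axis. The function $\omega=\partial_rw$ differs from $2\cosh\theta$ by a bounded amount, and obeys $\omega=s*((1-m)\omega)$. A negative infimum $\mu$ would satisfy $\mu\ge\mu/2$, which is impossible. The equation then gives $\omega>0$, and so
$$
\partial_rF>0.\tag{5.4}
$$

Next let $\chi=-\partial_u\log Y$ on the axis, and $\sigma=-\partial_u\log p_u=\frac{2\pi^2}3s_u$. Then $\chi=\sigma+s*((1-m)\chi)$, so $0<\chi\le2\sup\sigma$. The same argument applies to $b_l$. Since $p_{b_l}(u)$ also decreases with $b_l$,
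$$
\partial_{b_l}F<0.\tag{5.5}
$$

Differentiating $g=k*\log(P+e^{-w})$ gives
$$
2\cosh\theta=\omega+k*(m\omega),\qquad\chi-\sigma=k*(\sigma-m\chi).
$$
With these relations and the symmetry of $k$, (5.2) yields
$$
\partial_u\mathcal E=\frac M{8\pi}\int2\cosh\theta\,(\sigma-m\chi)=\frac M{8\pi}\int(1-m)\,\omega\,\sigma=\frac{\pi M}{12}\,\omega(u)>0.\tag{5.6}
$$
This is the analogue of (3.1) for the parameter $u$, obtained by an independent route.

To bound $F$, take the elementary solution (2.7) with $b=u$. Here $x_0<0$, so $\gamma x-x_0/\gamma$ has no zero in $\Sigma$. The zeros and poles of $Y_0$ in $\Sigma$ are thus those of $P_0=p_2p_u/p_1$. By section 2.3, $g_0=\log(Y_0/P_0)$ solves
$$
g_0=s*\log(1+P_0e^{g_0}).
$$

The assumption $b_l+b_r>0$ means that $\sin\frac{\pi b_l}4+\sin\frac{\pi b_r}4>0$. It gives $0<p_{b_l}p_{b_r}<1$, both on the axis and at $y=u$. Since $P\le P_0$ and $e^{-\nu}\le1$, order preservation gives $g\le g_0$ on the axis. Positivity of $s_u$ gives the same at $y=u$. Using (2.8),
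$$
F(r,u)\le\frac{\sin^2(\pi u/5)}{\sin^2(\pi(u+1)/5)}\ p_{b_l}(u)\,p_{b_r}(u)\,e^{2r\cos(\pi u/6)}.\tag{5.7}
$$

In particular $F<1$ for small $r$. In the other direction, $g\ge k*\log P$ independently of $r$, so $F\to\infty$ as $r\to\infty$.

### 5.3 The turning point

By (5.4) and these two limits, the real solutions of $F=1$ form the graph $r=\rho(u)$ of a positive analytic function on $(0,2-b_l)$. The prefactor in (5.7) vanishes at both ends of this interval, so $\rho\to\infty$ at both ends.

Let $f_b=\big(\frac{\sqrt3-1}4+\sin\frac{\pi b}6\big)M$ be the boundary energy. At large $r$, (5.2) approaches the bulk term plus $f_{b_l}+f_{b_r}+M\sin(\pi u/6)$. The end $u\to0$ is thus the vacuum. The other end is the boundary bound state, with gap $M\cos(\pi(b_l+1)/6)$.

Near $u=0$ the function $\rho$ is strictly decreasing. To see this, consider the three contributions to $\partial_u\log F$:

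- The explicit factors in (5.3) give $2/u+O(1)$.
- The dependence of $w$ on the parameter $u$ gives $O(1)$, since $\chi$ is bounded.
- The motion of the point $y=u$ gives $O(w(u))$, since $|\partial_ys_y|\le{\rm const}\cdot s_y$. On $F=1$ this is $O(\log(1/u))$.

Hence $\partial_uF>0$ and $\rho'<0$ for small $u$.

It follows that $\rho$ has a first local minimum $u_*$. The vacuum is a single real branch for $r\ge r_*=\rho(u_*)$, and
$$
\rho(u)=r_*+a\,(u-u_*)^{2j}+\cdots,\qquad a>0,\quad j\ge1.
$$

By (5.4), all complex solutions of $F=1$ near this point lie on $r=\rho(u)$. For real $r$ just below $r_*$, the argument of $u-u_*$ is close to an odd multiple of $\pi/2j$. So $u$ is not real, and by (5.6) neither is $\mathcal E$.

Above $r_*$, the derivative of the vacuum energy at fixed width is
$$
\frac{\partial E}{\partial b_l}=\partial_{b_l}\mathcal E+\frac{\partial_u\mathcal E\ \partial_{b_l}F}{\rho'(u)\ \partial_rF}.
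$$
By (5.4)–(5.6), this tends to $+\infty$ as $\rho'\to0^-$. Recall that $dh/db<0$.

Finally, (5.7) gives $\rho(u)>\log\frac{\sin(\pi(u+1)/5)}{\sin(\pi u/5)}$, and the right-hand side decreases with $u$. We have proved the second half of the conjecture:

> If $b_r\le b_l<2$ and $b_l+b_r>0$, the vacuum solution is real down to a finite width $r_*$, and every continuation of it to slightly smaller widths has non-real energy. As $r\downarrow r_*$, $\langle\phi_l\rangle\to-\infty$ like $(r-r_*)^{-1+1/(2j)}$ for some integer $j\ge1$. Moreover
> $$r_*>\log\frac{\sin(\pi(3-b_l)/5)}{\sin(\pi(2-b_l)/5)}.$$

The bound shows that the instability reaches arbitrarily large widths as $h_l\to-|h_{\rm crit}|$.

## 6 Conclusions

Within the TBA description, formula (3.2) gives the boundary one-point function for all states of the strip. It is the counterpart of the semi-infinite cylinder formula of [10], with a derivative in the width replacing the derivative in $b$. Sections 4 and 5 establish the conjectured phase diagram throughout $h_l,h_r>-|h_{\rm crit}|$, and the metric (4.5) explains the position of its boundary.

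Some questions remain. We have not treated the edge $b=2$, where the half-line model is itself critical. We expect that $j=1$ and that the vacuum is complex on a single interval of widths, as in the plots of [10], but we have proved neither. A derivation of (H) from the perturbed conformal Hamiltonian would also be valuable.

The metric construction of section 4.2 does not depend on $\eta$ being rational. It should therefore help to locate the corresponding stability regions in other non-unitary minimal models with bulk and boundary $\phi_{1,3}$ perturbations.
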